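\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Coarse and uniform embeddability into reflexive spaces]{Equivalence of coarse and uniform embeddability into reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B85, 46B80, 46B10}

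\begin{abstract}
We prove that a separable Banach space coarsely embeds into a reflexive space if and only if it uniformly embeds into a reflexive space. In that case it has an embedding into a reflexive space which is bi-Lipschitz for large distances, and bi-Lipschitz up to an arbitrarily slowly growing factor for small ones. We also show that the same spaces are obtained when the target is required to be a stable Banach space.
\end{abstract}

\maketitle

\section{Introduction}

For a map $f$ between metric spaces, write
$$\rho_f(t)=\inf_{d(x,y)\ge t}d(f(x),f(y))\quad\text{and}\quad \omega_f(t)=\sup_{d(x,y)\le t}d(f(x),f(y)).$$
The map is a \emph{coarse embedding} if $\omega_f$ is finite and $\rho_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\rho_f$ is positive on $(0,\infty)$ and $\omega_f(t)\to0$ as $t\to0$. It is a \emph{coarse Lipschitz embedding} if it is bi-Lipschitz on the pairs whose distance exceeds some threshold. For general metric spaces, coarse and uniform embeddability are unrelated. Whether they agree for Banach spaces is a question usually attributed to Kalton; see \cite{Braga,Rosendal,Das}, and \cite{Book} for background. They agree when the target is a Hilbert space, by a theorem of Randrianarivony \cite{Randrianarivony} which builds on \cite{AMM,JR}, and when it is $\ell_\infty$, by a theorem of Kalton \cite{Kalton2011}.

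This article concerns reflexive targets. Kalton \cite{Kalton2007} proved that stable metric spaces embed into reflexive spaces in both senses, and that $c_0$ does so in neither. Separable duals behave differently, since Sari \cite{Sari} has recently found one that contains a coarse Lipschitz copy of $c_0$. One half of the comparison is known: a Banach space that uniformly embeds into $Z$ coarsely embeds into $\ell_2(Z)$, as shown by Rosendal \cite{Rosendal}. In the other direction, Braga \cite{Braga} turns a coarse embedding into $Z$ into a continuous one into $\ell_2(Z)$ with uniformly continuous inverse. What is missing is uniform continuity of the map itself. This is a real difficulty, because a Lipschitz map on a net of a Banach space may have no uniformly continuous extension \cite{Naor}. To our knowledge the implication from coarse to uniform embeddability has remained open for the class of reflexive spaces.

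We prove this implication for separable spaces, with a stronger conclusion. If a separable Banach space $X$ coarsely embeds into a reflexive space, however poorly, then there is $D\ge1$ such that for every $\alpha\in(0,1)$ some map $f$ from $X$ into a reflexive space satisfies
$$\|x-y\|\le\|f(x)-f(y)\|\le D\max\{\|x-y\|,\|x-y\|^\alpha\}.$$
Thus coarse, uniform and coarse Lipschitz embeddability into the class of reflexive spaces all coincide. The strategy comes from Baudier and Lancien \cite{BL}, who refine Kalton's construction. One collects Lipschitz functions adapted to each scale, makes the extreme scales negligible so that the collection is weakly compact, and factors through a reflexive space. In \cite{BL,Kalton2007} weak compactness comes from the stability of the metric. The new step here is to extract it from a mere coarse embedding, by extending from a net inside the cone of convex functions on the target. This is carried out in Section~\ref{reflexive}. In Section~\ref{stable} we show that the reflexive target can be exchanged for a stable Banach space. Section~\ref{optimality} examines the sharpness of these results, and the last section lists some questions. All Banach spaces are real.

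\section{Tight embeddability into reflexive spaces}\label{reflexive}

The space $\ell_1$ shows what one can hope for. It has no bi-Lipschitz embedding into a reflexive space, by differentiability \cite{BenLin}. Yet Ribe \cite{Ribe1984} embedded it into a reflexive space by a map which is both a uniform and a coarse Lipschitz embedding. So some loss has to be allowed at small distances, and we measure it as in \cite[Section 3]{BL}.

\begin{defn}
A \emph{gauge} is a continuous non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, $\omega(t)=t$ for $t\ge1$, and $\omega(t)/t$ is non-increasing and tends to $\infty$ as $t\to0$. Let $\cC$ be a class of Banach spaces. A metric space $(M,d)$ is \emph{tightly embeddable into $\cC$ with constant $D\ge1$} if for every gauge $\omega$ there are $Y\in\cC$ and $f\colon M\to Y$ such that
\begin{equation}\label{tight}
d(x,y)\le\|f(x)-f(y)\|\le D\,\omega(d(x,y))\qquad(x,y\in M).
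\end{equation}
It is \emph{tightly embeddable into $\cC$} if this holds for some $D$.
\end{defn}

Every gauge satisfies $\omega(t)\ge t$, and $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$. A map satisfying \eqref{tight} is at once a uniform embedding and a coarse Lipschitz embedding. Our first lemma reduces tight embeddability to bounded sets. It is a form of the gluing along dyadic annuli used in \cite{Baudier2007} and \cite[Section 2]{BL}, and studied in general in \cite{Baudier2022}.

\begin{lem}\label{gluing}
Suppose that $\cC$ contains $\br$ and is closed under countable $\ell_2$-sums. If every bounded subset of $M$ is tightly embeddable into $\cC$ with constant $D$, then $M$ is tightly embeddable into $\cC$ with constant $139D$.
\end{lem}

\begin{proof}
Fix a gauge $\omega$ and a point $o\in M$, and put $|x|=d(x,o)$. For $n\ge0$ let $g_n$ be a map from $M_n=\{x:|x|\le2^{n+2}\}$ into some $Y_n\in\cC$ which satisfies \eqref{tight} and $g_n(o)=0$. Note that $\|g_n(x)\|\le 2^{n+2}D$ on $M_n$.

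For $n\ge1$ let $\chi_n\colon[0,\infty)\to[0,1]$ equal $1$ on $[2^{n-1},2^{n+1}]$, vanish outside $(2^{n-2},2^{n+2})$, and interpolate linearly on the two remaining intervals. Let $\chi_0$ equal $1$ on $[0,2]$, vanish on $[4,\infty)$, and interpolate linearly in between. Each $\chi_n$ is $2^{2-n}$-Lipschitz, and at most four of them are nonzero at any point. Put $f_n(x)=\chi_n(|x|)g_n(x)$ on $M_n$ and $f_n=0$ elsewhere, and define
$$f(x)=(3|x|,f_0(x),f_1(x),\dots)\in(\br\oplus Y_0\oplus Y_1\oplus\cdots)_{\ell_2}.$$

Let $|x|\le|y|$ and $t=d(x,y)$. If $x\notin M_n$, then $f_n(x)=f_n(y)=0$. Otherwise
$$f_n(x)-f_n(y)=\big(\chi_n(|x|)-\chi_n(|y|)\big)g_n(x)+\chi_n(|y|)\big(g_n(x)-g_n(y)\big),$$
where the last term is absent if $y\notin M_n$. Hence $\|f_n(x)-f_n(y)\|\le16Dt+D\omega(t)$. At most eight indices contribute, so $\|f(x)-f(y)\|\le3t+136D\omega(t)\le139D\omega(t)$.

If $|y|\le2$ or $|y|\le2|x|$, then $\chi_n(|x|)=\chi_n(|y|)=1$ for some $n$, and the lower bound follows from that of $g_n$. If $|y|>2|x|$, then $t\le|x|+|y|\le3(|y|-|x|)$, and it follows from the first coordinate.
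\end{proof}

We next recall the linear tools. A uniformly bounded family $\cH$ of real functions on a set $M$ has the \emph{double limit property} if
$$\lim_{k,\cU}\lim_{m,\cV}h_m(x_k)=\lim_{m,\cV}\lim_{k,\cU}h_m(x_k)$$
for all sequences $(x_k)$ in $M$ and $(h_m)$ in $\cH$, and all non-principal ultrafilters $\cU,\cV$ on $\bn$. This property is preserved when all members of $\cH$ are composed with one continuous function from $\br$ to $\br$. In the next statement, (a) and (b) are due to Grothendieck (\cite{Grothendieck} and \cite[Chapter XIII]{Diestel}). Part (c) is the isometric form \cite{LNO} of the theorem of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}, and (d) is due to Zippin \cite{Zippin}.

\begin{thm}\label{classical}
Let $E$ be a Banach space and $V\subset E$.
\begin{enumerate}[(a)]
\item If a family $\cH$ of functions on $M$ has the double limit property, then the set $\{(h(x))_{h\in\cH}:x\in M\}$ is relatively weakly compact in $\ell_\infty(\cH)$.
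\item If for every $\eps>0$ there is a weakly compact set $K$ with $V\subset K+\eps B_E$, then $V$ is relatively weakly compact.
\item If $V\subset B_E$ is relatively weakly compact, then some linear subspace $Y$ of $E$ carries a norm for which it is a reflexive Banach space and $V\subset B_Y\subset B_E$.
\item Every separable reflexive space is isomorphic to a subspace of a reflexive space with a Schauder basis.
\end{enumerate}
\end{thm}

If $Z$ has a basis, let $P_n$ be the projection onto its first $n$ vectors, with $P_0=0$ and $P_\infty=I$. After renorming we may assume that the basis is \emph{bimonotone}, that is, $\|P_m-P_n\|\le1$ for $0\le n\le m\le\infty$. Moreover, there is a universal constant $C_0$ such that every separable reflexive space embeds linearly, with distortion at most $C_0$, into a reflexive space with a bimonotone basis. Otherwise (d) would fail for an $\ell_2$-sum of spaces requiring larger and larger constants.

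The following lemma isolates the role that the gauge plays in \cite[Section 3]{BL}.

\begin{lem}\label{factor}
Let $M$ be a separable metric space and $E$ a Banach space. Suppose that $G\colon M\to E$ has relatively weakly compact range and that
$$d(x,y)\le\|G(x)-G(y)\|\le Dd(x,y)\qquad(x,y\in M).$$
Then $M$ is tightly embeddable, with constant $D$, into the class of separable reflexive spaces.
\end{lem}

\begin{proof}
Fix a gauge $\omega$, let $K$ be the weak closure of $G(M)$, and put
$$V=\Big\{\frac{G(x)-G(y)}{D\omega(d(x,y))}:x\ne y\Big\}\subset B_E.$$
Let $t>0$. The elements of $V$ with $d(x,y)\le t$ have norm at most $t/\omega(t)$. The others belong to the weakly compact set $[0,1/\omega(t)]\cdot(K-K)$. Since $t/\omega(t)\to0$ as $t\to0$, Theorem~\ref{classical}(b) shows that $V$ is relatively weakly compact. Let $Y$ be given by Theorem~\ref{classical}(c), and fix $o\in M$. The map $f=G-G(o)$ takes its values in $Y$. The inclusions $V\subset B_Y\subset B_E$ give \eqref{tight}. Finally $f$ is continuous, so we may replace $Y$ by a separable subspace.
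\end{proof}

We now come to our source of weak compactness. Let $Z$ be a reflexive space with a bimonotone basis. For $z\in Z$, the set of initial segments $\{P_nz:0\le n\le\infty\}$ is norm compact. So for continuous $\varphi\colon Z\to\br$ and $y,z\in Z$ we may define
$$\widehat\varphi(z)=\min_{0\le n\le\infty}\varphi(P_nz)\quad\text{and}\quad\kappa(y,z)=\min_{0\le n\le\infty}\|y-P_nz\|.$$
A convex continuous function is in general only lower semicontinuous for the weak topology. The point of the next proof is that $\widehat\varphi$ is weakly continuous on bounded sets. Behind this is the convergence of the sets of initial segments in the sense of Mosco \cite{Mosco}.

\begin{lem}\label{segments}
Let $Z$ be a reflexive space with a bimonotone basis.
\begin{enumerate}[(a)]
\item Let $(\varphi_k)$ be convex $1$-Lipschitz functions on $Z$ with $\sup_k|\varphi_k(0)|<\infty$, and let $(z_m)$ be a bounded sequence in $Z$. For all non-principal ultrafilters $\cU,\cV$,
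$$\lim_{k,\cU}\lim_{m,\cV}\widehat\varphi_k(z_m)=\lim_{m,\cV}\lim_{k,\cU}\widehat\varphi_k(z_m).$$
\item For all $y,z\in Z$ we have $\frac12\|y-z\|\le\max\{\kappa(y,z),\kappa(z,y)\}\le\|y-z\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $z$ be the weak limit of $(z_m)$ along $\cV$. We first show that
\begin{equation}\label{weakcont}
\lim_{m,\cV}\widehat\psi(z_m)=\widehat\psi(z)\quad\text{for every convex Lipschitz }\psi\colon Z\to\br.
\end{equation}
For finite $n$, $P_nz_m\to P_nz$ in norm along $\cV$, so the limit in \eqref{weakcont} is at most $\psi(P_nz)$. The infimum of these numbers over finite $n$ is $\widehat\psi(z)$. For the reverse inequality, choose $n_m$ with $\widehat\psi(z_m)=\psi(P_{n_m}z_m)$, and let $n=\lim_\cV n_m\in\{0,1,\dots,\infty\}$. The bounded sequence $(P_{n_m}z_m)$ has a weak limit along $\cV$, and a look at the coordinates shows that this limit is $P_nz$. As $\psi$ is weakly lower semicontinuous,
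$$\lim_{m,\cV}\psi(P_{n_m}z_m)\ge\psi(P_nz)\ge\widehat\psi(z).$$
This proves \eqref{weakcont}.

Let $\varphi$ be the pointwise limit of $(\varphi_k)$ along $\cU$. It is convex and $1$-Lipschitz, and the convergence is uniform on norm compact sets. Hence $\lim_\cU\widehat\varphi_k(w)=\widehat\varphi(w)$ for every $w\in Z$. Applying \eqref{weakcont} to each $\varphi_k$ and to $\varphi$, we find that both iterated limits equal $\widehat\varphi(z)$.

(b) For the upper bound take $n=\infty$. Suppose now that $\|y-P_nz\|\le t$ and $\|z-P_my\|\le t$. By symmetry we may assume $n\le m$. Then
$$y-z=(I-P_m)(y-P_nz)+(P_my-z),$$
so $\|y-z\|\le2t$.
\end{proof}

Convex functions are closed under suprema, so McShane's extension formula \cite{McShane} preserves convexity. Together with Lemma~\ref{segments}, this provides a substitute for the extension theorem that is not available.

\begin{prop}\label{extension}
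Let $Z$ be a reflexive space with a bimonotone basis. Let $A$ be a nonempty subset of a bounded metric space $M$, and let $u\colon A\to Z$ be $1$-Lipschitz. There is a family $(h_a)_{a\in A}$ of $1$-Lipschitz real functions on $M$ with the double limit property such that, for all $a,b\in A$,
$$h_a(a)=0\quad\text{and}\quad\max\{h_a(b),h_b(a)\}\ge\tfrac12\|u(a)-u(b)\|.$$
\end{prop}

\begin{proof}
For $x\in M$ and $z\in Z$ put
$$\varphi_x(z)=\sup_{b\in A}\big(\|z-u(b)\|-d(x,b)\big).$$
Since $M$ and $u(A)$ are bounded, $\sup_x|\varphi_x(0)|<\infty$. Each $\varphi_x$ is convex and $1$-Lipschitz, and $|\varphi_x-\varphi_y|\le d(x,y)$ everywhere on $Z$. Because $u$ is $1$-Lipschitz, $\varphi_b(z)=\|z-u(b)\|$ for $b\in A$. Define
$$h_a(x)=\widehat\varphi_x(u(a)).$$
These functions are $1$-Lipschitz and uniformly bounded, and they have the double limit property by Lemma~\ref{segments}(a). For $a,b\in A$ we have $h_a(b)=\kappa(u(b),u(a))$, so Lemma~\ref{segments}(b) gives the remaining assertions.
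\end{proof}

Here is the main result of the article.

\begin{thm}\label{main}
For a separable Banach space $X$ the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ coarsely embeds into a reflexive space.
\item $X$ uniformly embeds into a reflexive space.
\item $B_X$ is bi-Lipschitz equivalent to a relatively weakly compact subset of a Banach space.
\item $X$ is tightly embeddable into the class of separable reflexive spaces.
\end{enumerate}
\end{thm}

The gauge $\max\{t,t^\alpha\}$ gives the estimate announced in the introduction. In particular the compression modulus can always be improved to a linear one.

\begin{cor}\label{linear}
A separable Banach space which coarsely or uniformly embeds into a reflexive space admits a coarse Lipschitz embedding into a reflexive space.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
The substance of the theorem is in the first of the following two parts.

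\medskip
\textbf{Part I: (i) implies (iii).}
\medskip

Let $f$ be a coarse embedding of $X$ into a reflexive space. Let $\cN$ be a maximal subset of $X$ whose distinct points are at distance at least $1$. Then $\cN$ is countable, and every point of $X$ lies within distance $1$ of a point of $\cN$. Cutting a segment into pieces of length at most $1$, we see that
$$\|f(a)-f(b)\|\le2\omega_f(1)\|a-b\|\qquad(a,b\in\cN).$$
The closed linear span of $f(\cN)$ is separable and reflexive. By Theorem~\ref{classical}(d) and a rescaling, we obtain a $1$-Lipschitz coarse embedding $u\colon\cN\to Z$, where $Z$ is reflexive with a bimonotone basis. Fix $R>2$ such that $\rho_u(R-2)\ge6$.

\begin{claim}\label{onescale}
For every $r>0$ there is a family $\cH_r$ of $1$-Lipschitz functions from $rB_X$ to $[0,1]$ which has the double limit property and separates distant points: if $x,y\in rB_X$ and $\|x-y\|\ge R$, then $|h(x)-h(y)|=1$ for some $h\in\cH_r$.
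\end{claim}

\begin{proof}[Proof of Claim \ref{onescale}]
Apply Proposition~\ref{extension} to $M=(r+1)B_X$, $A=\cN\cap M$ and the restriction of $u$. Put $\theta(t)=\min\{\max\{t-1,0\},1\}$, and let $\cH_r$ consist of the restrictions to $rB_X$ of the functions $\theta\circ h_a$, $a\in A$. Only the separation property needs to be checked.

Given $x,y$ as in the claim, choose $a,b\in A$ with $\|x-a\|\le1$ and $\|y-b\|\le1$. Then $\|a-b\|\ge R-2$, so $\|u(a)-u(b)\|\ge6$. Exchanging $x$ and $y$ if necessary, we may assume that $h_a(b)\ge3$. Then $h_a(y)\ge2$, while $h_a(x)\le h_a(a)+1=1$. Hence $\theta(h_a(y))=1$ and $\theta(h_a(x))=0$.
\end{proof}

The number $R$ does not depend on $r$, and this allows us to use the claim at all scales. For $j\ge0$ put $r_j=2^jR$, and let $W_j$ be the family of functions
$$x\mapsto r_j^{-1}h(r_jx),\qquad h\in\cH_{r_j},$$
defined on $B_X$. They are $1$-Lipschitz and take values in $[0,r_j^{-1}]$.

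The union $W=\bigcup_jW_j$ has the double limit property. Indeed, let $h_m\in W_{j_m}$. If $j_m$ is constant on a member of $\cV$, we use the double limit property of a single $W_j$. Otherwise $h_m\to0$ uniformly along $\cV$, and both iterated limits vanish. By Theorem~\ref{classical}(a), the map
$$G\colon B_X\to\ell_\infty(W),\qquad G(x)=(h(x))_{h\in W},$$
has relatively weakly compact range. It is $1$-Lipschitz. Given distinct $x,y\in B_X$, choose $j\ge0$ with $2^{-j}\le\|x-y\|\le2^{1-j}$. Then $\|r_jx-r_jy\|\ge R$, and Claim~\ref{onescale} gives
$$\|G(x)-G(y)\|\ge\frac1{r_j}\ge\frac{\|x-y\|}{2R}.$$
This proves (iii).

\medskip
\textbf{Part II: The other implications.}
\medskip

Assume (iii). After rescaling, there is a map $G$ on $B_X$ which satisfies the hypotheses of Lemma~\ref{factor} with some constant $D$. For every $r>0$ the map $x\mapsto rG(x/r)$ on $rB_X$ satisfies them with the same constant. Lemmas~\ref{factor} and~\ref{gluing} now give (iv). Clearly (iv) implies (ii).

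That (ii) implies (i) is Rosendal's result \cite{Rosendal}, whose short argument we recall. Let $f\colon X\to Z$ be a uniform embedding with $f(0)=0$. Since $X$ is a normed space, $\omega_f$ is finite. Choose $\eps_n>0$ with $\omega_f(n\eps_n)\le2^{-n}$, and put $g(x)=(f(\eps_nx))_{n\ge1}$. We have $\omega_f(\eps_nt)\le2^{-n}$ for $n\ge t$, so $g$ maps $X$ into $\ell_2(Z)$ and $\omega_g$ is finite. Finally,
$$\rho_g(t)^2\ge\rho_f(1)^2\cdot\#\{n:\eps_nt\ge1\},$$
which tends to $\infty$ with $t$.
\end{proof}

\section{Tight embeddability into stable Banach spaces}\label{stable}

A metric space is \emph{stable} if
$$\lim_{k,\cU}\lim_{m,\cV}d(x_k,y_m)=\lim_{m,\cV}\lim_{k,\cU}d(x_k,y_m)$$
for all bounded sequences $(x_k),(y_m)$ and all non-principal ultrafilters $\cU,\cV$. A Banach space is stable if its norm metric is. Krivine and Maurey \cite{KM} proved that every infinite-dimensional stable Banach space contains some $\ell_p$, and that $\ell_2$-sums of stable Banach spaces are stable.

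Having embedded stable spaces into reflexive ones, Kalton \cite{Kalton2007} asked about the converse. We are concerned with the linear form of that question, where the target must be a stable \emph{Banach} space. The answer is negative for superstable targets, that is, for spaces all of whose ultrapowers are stable. Raynaud \cite{Raynaud} showed that an infinite-dimensional Banach space which uniformly embeds into a superstable space contains some $\ell_p$. Braga and Swift \cite{BS} showed that a coarse embedding forces an $\ell_p$ spreading model. We shall see that stable targets impose no such restriction.

\begin{thm}\label{stablethm}
Every separable stable metric space is tightly embeddable, with a universal constant, into the class of stable Banach spaces.
\end{thm}

Before the proof, we combine this with the previous section.

\begin{cor}\label{equivalence}
For a separable Banach space $X$, the conditions of Theorem~\ref{main} are also equivalent to each of the following.
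\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item $X$ coarsely embeds into a stable Banach space.
\item $X$ uniformly embeds into a stable Banach space.
\item $X$ is tightly embeddable into the class of stable Banach spaces.
\end{enumerate}
In particular these hold for every separable reflexive space, including Tsirelson's space and its dual.
\end{cor}

\begin{proof}
Clearly (vii) implies (v) and (vi). By \cite{Kalton2007}, every stable metric space has a map into a reflexive space which is both a coarse and a uniform embedding. So (v) implies (i), and (vi) implies (ii).

Assume that (iv) holds with constant $D$, and let $\omega$ be a gauge. Then $\eta(t)=\sqrt{t\omega(t)}$ is a gauge too. Since $\eta(t)\ge t$ and $\omega(t)/t$ is non-increasing, we have $\eta\circ\eta\le\omega$. By (iv) and the remark after Theorem~\ref{classical}, there are a reflexive space $Z$ with a bimonotone basis and a map $f\colon X\to Z$ such that
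$$\|x-y\|\le\|f(x)-f(y)\|\le C_0D\,\eta(\|x-y\|).$$
On $Z$ put $\Delta(y,z)=2\max\{\kappa(y,z),\kappa(z,y)\}$. The inequality
$$\|y-P_nP_mw\|\le\|y-P_nz\|+\|z-P_mw\|$$
shows that $\kappa$ satisfies the triangle inequality. By Lemma~\ref{segments}(b), $\Delta$ is a metric and $\|y-z\|\le\Delta(y,z)\le2\|y-z\|$. It is stable by Lemma~\ref{segments}(a), applied to functions of the form $\|y-\cdot\,\|$.

Apply Theorem~\ref{stablethm}, with its constant $C_1$, to $(Z,\Delta)$ and the gauge $\eta$. We get a map $g$ from $Z$ into a stable Banach space such that, with $t=\|x-y\|$,
$$t\le\|g(f(x))-g(f(y))\|\le C_1\eta\big(2C_0D\eta(t)\big)\le2C_0C_1D\,\omega(t).$$
This is (vii).
\end{proof}

The target in Theorem~\ref{stablethm} will be built from transportation norms, one for each scale. It is a relative of the Lipschitz-free spaces with a gauge studied by Kalton in \cite{Kalton2004}.

\begin{proof}[Proof of Theorem \ref{stablethm}]
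By Lemma~\ref{gluing}, it is enough to treat a bounded separable stable space $(M,d)$ and to obtain the constant $4$. Let $\cM$ be the space of finitely supported signed measures on $M$, and write $|\mu|$ for the total variation norm of $\mu$. For $s>0$ define a norm on $\cM$ by
$$N_s(\mu)=\sup\Big\{\int g\dd\mu:\ g\colon M\to[-s,s]\text{ is $1$-Lipschitz}\Big\}.$$
It is non-decreasing in $s$, and $N_s(\mu)\le s|\mu|$.

A \emph{plan} for a pair $(\alpha,\beta)$ of positive measures is a positive measure $\pi$ on the product space whose marginals satisfy $\pi_1\le\alpha$ and $\pi_2\le\beta$. For positive $\alpha,\beta\in\cM$ we have
\begin{equation}\label{KR}
N_s(\alpha-\beta)=\min_\pi\Big\{\int d(x,y)\dd\pi+s\big(|\alpha|+|\beta|-2|\pi|\big)\Big\},
\end{equation}
where $\pi$ ranges over the plans for $(\alpha,\beta)$. To see this, truncate $d$ at $2s$ and add a point $*$ at distance $s$ from all others. Then apply the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Villani} to $\alpha+|\beta|\delta_*$ and $\beta+|\alpha|\delta_*$. The truncation does not change the minimum, because removing from $\pi$ the pairs at distance more than $2s$ never increases the cost. In particular $N_s(\delta_x-\delta_y)=\min\{d(x,y),2s\}$.

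\medskip
\textbf{Part I: One scale.}
\medskip

Fix $s>0$ and $r>0$, and put $c(x,y)=\max\{2s-d(x,y),0\}$. As in \cite{KM}, we pass to a space of types. Identify $x\in M$ with the function $c(x,\cdot)$, and let $T$ be the closure of $M$ in $[0,2s]^M$ for pointwise convergence. The members of $T$ are $1$-Lipschitz and $M$ is separable, so $T$ is compact and metrizable.

Let $(x_k)$ and $(y_m)$ be sequences in $M$ converging in $T$ to $p$ and $q$. By stability, $\lim_\cU q(x_k)=\lim_\cV p(y_m)$ for all $\cU,\cV$. Hence $(q(x_k))$ and $(p(y_m))$ converge to a common limit which depends only on $p$ and $q$. We call it $c(p,q)$. This extends $c$ to a symmetric function on $T\times T$, which is separately continuous by a diagonal argument.

The map $p\mapsto c(p,\cdot)$ from $T$ to the separable space $C(T)$ is Borel, since preimages of closed balls are closed. It follows that $c$ is Borel on $T\times T$. Let $\cP$ be the set of positive measures on $T$ of mass at most $r$. It is compact and metrizable in the weak$^*$ topology. For $\sigma,\tau\in\cP$, and more generally for finite positive measures on $T$, put
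$$\Gamma(\sigma,\tau)=\sup\Big\{\int c\dd\pi:\ \pi\text{ is a plan for }(\sigma,\tau)\Big\}.$$
This function is symmetric, and \eqref{KR} reads
\begin{equation}\label{gain}
N_s(\alpha-\beta)=s(|\alpha|+|\beta|)-\Gamma(\alpha,\beta).
\end{equation}

\begin{claim}\label{joint}
For every finite positive measure $\lambda$ on $T$, the function $\Gamma$ is jointly continuous on $\{\sigma\in\cP:\sigma\le\lambda\}\times\cP$.
\end{claim}

\begin{proof}[Proof of Claim \ref{joint}]
Let $\eps>0$. Continuous maps are dense in the Bochner space $L_1(\lambda;C(T))$, so there is $c'\in C(T\times T)$ with
$$\int\|c(p,\cdot)-c'(p,\cdot)\|_\infty\dd\lambda(p)\le\eps.$$
Define $\Gamma'$ from $c'$ as $\Gamma$ was defined from $c$. Then $|\Gamma(\sigma,\tau)-\Gamma'(\sigma,\tau)|\le\eps$ whenever $\sigma\le\lambda$.

Choose a finite continuous partition of unity $(\psi_i)$ on $T$ and points $p_i\in T$ such that $|c'-c'(p_i,p_j)|\le\eps$ on the support of $\psi_i\otimes\psi_j$. Write $\sigma_i=\int\psi_i\dd\sigma$ and $\tau_j=\int\psi_j\dd\tau$. Let $\gamma(\sigma,\tau)$ be the maximum of $\sum_{i,j}c'(p_i,p_j)m_{ij}$ over the non-negative matrices with $\sum_jm_{ij}\le\sigma_i$ and $\sum_im_{ij}\le\tau_j$. This is a Lipschitz function of the numbers $\sigma_i,\tau_j$, as one sees by scaling down rows and columns. So $\gamma$ is continuous on $\cP\times\cP$.

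A plan $\pi$ gives the admissible matrix $m_{ij}=\int\psi_i\otimes\psi_j\dd\pi$. An admissible matrix gives the plan
$$\sum_{m_{ij}>0}\frac{m_{ij}}{\sigma_i\tau_j}\,(\psi_i\sigma)\otimes(\psi_j\tau).$$
In both directions the value changes by at most $r\eps$, so $|\Gamma'-\gamma|\le r\eps$. Thus $\Gamma$ is a uniform limit of continuous functions on the set considered.
\end{proof}

\begin{claim}\label{bounded}
If $\mu_k,\nu_m\in\cM$ have total variation at most $r$, then
$$\lim_{k,\cU}\lim_{m,\cV}N_s(\mu_k+\nu_m)=\lim_{m,\cV}\lim_{k,\cU}N_s(\mu_k+\nu_m).$$
\end{claim}

\begin{proof}[Proof of Claim \ref{bounded}]
For positive $\alpha,\beta,\alpha',\beta'\in\cM$, the number $\Gamma(\alpha+\alpha',\beta+\beta')$ is the maximum of
\begin{equation}\label{split}
\Gamma(\alpha-\sigma,\beta-\tau)+\Gamma(\alpha'-\sigma',\beta'-\tau')+\Gamma(\sigma,\tau')+\Gamma(\sigma',\tau)
\end{equation}
over $0\le\sigma\le\alpha$, $0\le\tau\le\beta$, $0\le\sigma'\le\alpha'$ and $0\le\tau'\le\beta'$. Indeed, the sum of four plans for the pairs in \eqref{split} is a plan for $(\alpha+\alpha',\beta+\beta')$. Conversely, let $\pi$ be such a plan, and let $v,w$ be the densities of $\alpha,\beta$ with respect to $\alpha+\alpha',\beta+\beta'$. Multiply $\pi$ by
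$$v\otimes w,\qquad(1-v)\otimes(1-w),\qquad v\otimes(1-w),\qquad(1-v)\otimes w.$$
Let $\sigma,\tau'$ be the marginals of the third piece and $\sigma',\tau$ those of the fourth. The four pieces are then plans for the four pairs in \eqref{split}.

Consider the compact metrizable space $Q=\cP\times\cP\times[0,2sr]$, and define on $Q\times Q$
$$\Psi\big((\sigma,\tau,t),(\sigma',\tau',t')\big)=t+t'+\Gamma(\sigma,\tau')+\Gamma(\sigma',\tau).$$
Put
$$A_k=\big\{(\sigma,\tau,\Gamma(\mu_k^+-\sigma,\mu_k^--\tau)):0\le\sigma\le\mu_k^+,\ 0\le\tau\le\mu_k^-\big\}\subset Q,$$
and define $A'_m$ in the same way from $\nu_m$. These sets are compact, being continuous images of finite-dimensional boxes. By \eqref{gain} and \eqref{split},
$$N_s(\mu_k+\nu_m)=s(|\mu_k|+|\nu_m|)-\max_{A_k\times A'_m}\Psi.$$

Call a compact set $B\subset Q$ \emph{dominated} if there is a finite measure $\lambda$ such that $\sigma,\tau\le\lambda$ for all $(\sigma,\tau,t)\in B$. For such $B$, Claim~\ref{joint} shows that $\Psi$ is uniformly continuous on $B\times Q$ and on $Q\times B$. Hence $\max_{B\times B'}\Psi$ and $\max_{B'\times B}\Psi$ depend continuously on the compact set $B'$, for the Hausdorff metric.

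All the sets $A_k$ and $A'_m$ are dominated. Let $A=\lim_\cU A_k$ and $A'=\lim_\cV A'_m$ in the Hausdorff metric. The set $A$ is dominated by the weak$^*$ limit of $\mu_k^++\mu_k^-$ along $\cU$, and similarly $A'$ is dominated. Therefore both iterated limits of $\max_{A_k\times A'_m}\Psi$ equal $\max_{A\times A'}\Psi$.
\end{proof}

\medskip
\textbf{Part II: Summing the scales.}
\medskip

Fix a gauge $\omega$. Choose $s_0>\diam M$, and then $s_j>0$ for $j\ge1$ so that $s_j\le s_{j-1}/2$ and $\omega(2s_j)\ge2js_j$. Let $Y$ be the completion of $\cM$ for the norm
$$\|\mu\|=\sum_{j\ge0}N_{s_j}(\mu).$$
Let $t=d(x,y)>0$, and let $n$ be the largest index with $2s_n\ge t$. Then $nt\le\omega(t)$, and
$$t\le\|\delta_x-\delta_y\|=\sum_{j\ge0}\min\{t,2s_j\}\le(n+3)t\le4\omega(t).$$
So $x\mapsto\delta_x$ satisfies \eqref{tight} with $D=4$. It remains to prove that $Y$ is stable. By density and homogeneity, it suffices to compare the iterated limits of $\|\mu_k+\nu_m\|$ for sequences $(\mu_k),(\nu_m)$ in $\cM$ of norm at most $1$.

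Let $\mu\in\cM$ with $\|\mu\|\le1$, and let $i\ge0$. By monotonicity, $N_{s_i}(\mu)\le1/(i+1)$. Take an optimal plan $\pi$ in \eqref{KR} for $(\mu^+,\mu^-)$ and $s=s_i$, and put $\mu'=\mu-(\pi_1-\pi_2)$. Then $|\mu'|\le1/s_i$, and for every $s>0$,
$$N_s(\mu-\mu')\le\int d(x,y)\dd\pi\le\frac1{i+1}.$$
Apply Claim~\ref{bounded} to $(\mu_k')$ and $(\nu_m')$, and let $i\to\infty$. We find that, for each $j$, the two iterated limits of $N_{s_j}(\mu_k+\nu_m)$ coincide.

The tails are handled as for sums of stable spaces in \cite{KM}. Put $t_J(\mu)=\sum_{j>J}N_{s_j}(\mu)$. The numbers $a_J=\lim_\cU t_J(\mu_k)$ and $b_J=\lim_\cV t_J(\nu_m)$ decrease to limits $a$ and $b$. For $J'>J$, the triangle inequality gives
$$t_J(\mu_k)-2t_{J'}(\mu_k)-t_J(\nu_m)+2t_{J'}(\nu_m)\le t_J(\mu_k+\nu_m)\le t_J(\mu_k)+t_J(\nu_m).$$
Take the limit in $m$ along $\cV$, then let $J'\to\infty$, and then take the limit in $k$ along $\cU$. This yields
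$$a_J-b_J+2b\le\lim_{k,\cU}\lim_{m,\cV}t_J(\mu_k+\nu_m)\le a_J+b_J.$$
So the middle term tends to $a+b$ as $J\to\infty$. By symmetry the same holds for the other order of limits. The terms with $j\le J$ contribute equally in both orders, so the two iterated limits of $\|\mu_k+\nu_m\|$ are equal.
\end{proof}

\section{Optimality}\label{optimality}

We first observe that the constant in Theorem~\ref{main}(iv) has to depend on $X$, and that the linear structure of $X$ is needed. Both facts rest on Kalton's interlacing graphs. The vertices of $[\bn]^k$ are the increasing $k$-tuples of positive integers. Two distinct vertices are adjacent when they can be labelled $\bar n,\bar m$ with $n_1\le m_1\le n_2\le\dots\le n_k\le m_k$. We write $d_k$ for the graph metric. For every infinite $L\subset\bn$, the set $[L]^k$ has diameter $k$. Kalton \cite{Kalton2007} proved that for every Lipschitz map $f$ from $[\bn]^k$ into a reflexive space and every $\eps>0$, there is an infinite $L\subset\bn$ with
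\begin{equation}\label{Q}
\diam f([L]^k)\le2\omega_f(1)+\eps.
\end{equation}

\begin{prop}\label{sharp}
\leavevmode
\begin{enumerate}[(i)]
\item For every $k$ there is a space isomorphic to $\ell_1$ which is not tightly embeddable into the class of reflexive spaces with any constant less than $k/2$.
\item There is a countable metric space which embeds coarsely and uniformly into $\ell_2$, but has no coarse Lipschitz embedding into a reflexive space.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The Lipschitz-free space over $([\bn]^k,d_k)$ contains this graph isometrically. It is isomorphic to $\ell_1$ because the graph is bounded and uniformly discrete \cite{Kalton2004}. If a map on it with values in a reflexive space satisfies \eqref{tight}, then \eqref{Q} gives $k\le2D$.

(ii) Let $M$ be the disjoint union of the sets $[\bn]^k$, $k\ge1$. Use the metric $kd_k$ on the $k$-th piece, and put points of the $k$-th and $l$-th pieces at distance $k^2+l^2$ when $k\ne l$. Let $(e_x)_{x\in M}$ be an orthonormal family, and put $f(x)=ke_x$ on the $k$-th piece. Then
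$$\sqrt{d(x,y)}\le\|f(x)-f(y)\|\le\sqrt2\,d(x,y),$$
so $f$ is a coarse and uniform embedding. Suppose that a map from $M$ into a reflexive space is bi-Lipschitz with distortion $D$ on distances at least $t_0$. Applying \eqref{Q} to the $k$-th piece gives $k\le2D$ for every $k\ge t_0$, which is absurd.
\end{proof}

Thus Corollary~\ref{linear} fails for metric spaces. So does the equivalence of (i) and (ii) in Theorem~\ref{main}. The ball of $c_0$ embeds coarsely into a point, but by \cite{Kalton2007} it does not embed uniformly into a reflexive space. A net of $c_0$ embeds uniformly into $\ell_2$, but not coarsely into a reflexive space.

The conclusions cannot be strengthened in the obvious ways either. The example of $\ell_1$ shows that the gauge in Theorem~\ref{main}(iv) cannot be replaced by the identity. The same space shows that Corollary~\ref{linear} fails for Hilbert or superreflexive targets. Indeed, $\ell_1$ coarsely embeds into $\ell_2$, while by Ribe's theorem on finite representability \cite{Ribe1976} (see also \cite{Book}) it has no coarse Lipschitz embedding into a superreflexive space. Finally, the results of \cite{Raynaud,BS} recalled in Section~\ref{stable} show that ``stable'' cannot be replaced by ``superstable'' in Corollary~\ref{equivalence}.

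\section{Concluding Remarks}

In the proof of Theorem~\ref{main}, separability is needed only to apply Zippin's theorem and to keep the target separable. We do not know a replacement for the initial segments of Lemma~\ref{segments} in an arbitrary reflexive space.

\begin{problem}
Does every nonseparable Banach space which coarsely embeds into a reflexive space also embed uniformly into one?
\end{problem}

Theorem~\ref{main} shows that a coarse embedding of a separable space $X$ into a reflexive space produces a uniform embedding of $B_X$. For Hilbert targets the converse is false. When $2<p<\infty$, the ball of $\ell_p$ is uniformly homeomorphic to that of $\ell_2$ \cite{BenLin}, yet $\ell_p$ does not coarsely embed into $\ell_2$ \cite{JR}. For reflexive targets, condition (iii) of Theorem~\ref{main} makes the question a comparison between uniform and bi-Lipschitz embeddings of $B_X$ into weakly compact sets.

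\begin{problem}
Let $X$ be a separable Banach space whose unit ball uniformly embeds into a reflexive space. Does $X$ coarsely embed into a reflexive space?
\end{problem}

The targets in Sections~\ref{reflexive} and~\ref{stable} come from different constructions, and we do not know whether their properties can be combined.

\begin{problem}
Does every separable reflexive space coarsely embed into a Banach space which is both reflexive and stable?
\end{problem}

\end{document}
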